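# A Simple Construction of Dynamic Locality-Sensitive Orderings in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Har-Peled and Jones introduced locality-sensitive orderings (LSOs) and maintained them dynamically in Euclidean space. La and Le extended this to metrics of doubling dimension $\lambda$, with $\varepsilon^{-O(\lambda)}$ stable orderings and $\varepsilon^{-O(\lambda)}\log n$ update time. Their proof modifies a dynamic net tree and builds several layers of data structures on top of it.

We give a short proof of their theorem that uses only balanced search trees and black-box approximate nearest neighbor search. The idea is to let the orderings decide which net points should exist: a net point is kept only near two consecutive points whose distance is comparable to its scale. An update changes few consecutive pairs, so it changes few net points. The orderings are never rebuilt.

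## 1 Introduction

Chan, Har-Peled and Jones [CHJ20] showed that many proximity problems reduce to problems about a few sorted lists. They called these lists locality-sensitive orderings.

**Definition 1 ($(\tau,\varepsilon)$-LSO).** A family $\Sigma$ of linear orderings of a set $S$ in a metric space $(X,d)$ is a *$(\tau,\varepsilon)$-LSO* if it has two properties.

- [Size.] $|\Sigma|\le\tau$.
- [Locality.] Any two points $x,y\in S$ have an ordering in $\Sigma$ in which each point between them is within $\varepsilon d(x,y)$ of $x$ or of $y$.

In $\mathbb R^d$, the orderings of [CHJ20] are determined by coordinates, which makes updates easy. Gao and Har-Peled [GH24] later reduced their number for a modified notion of locality. For doubling metrics, Filtser and Le [FL22] gave a static construction with $\varepsilon^{-O(\lambda)}$ orderings. La and Le [LL24] then solved the dynamic problem.

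**Definition 2 (Dynamic LSO).** A *dynamic LSO* keeps an LSO of $S$ under Insert and Delete of points. The queries GetPredecessor and GetSuccessor return the neighbors of a given point in a given ordering. The structure is *stable* if no update changes the relative order of two surviving points in any ordering.

We give a new proof of the main theorem of [LL24].

**Theorem 1.** *For every $\varepsilon\in(0,1)$, a stable $(\varepsilon^{-O(\lambda)},\varepsilon)$-LSO can be maintained for a dynamic set $S$ in a metric of doubling dimension $\lambda$. Insert and Delete take $\varepsilon^{-O(\lambda)}\log n$ time, where $n$ is the current size of $S$. GetPredecessor and GetSuccessor take $O(1)$ time.*

The structure is deterministic, its bounds are worst-case, and it uses $\varepsilon^{-O(\lambda)}n$ space.

The only earlier proof we know is that of [LL24]. It reworks the dynamic net tree of Cole and Gottlieb [CG06], stabilizes it with a net tree cover, and converts the cover into pairwise index trees. It then tracks the leaves of these trees through a dynamic centroid decomposition. We need none of these steps. Both proofs rely on the search structure of [CG06], but we only call it as a nearest neighbor oracle.

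Deletions are also handled differently. In [LL24], deleted points are marked and the structure is periodically rebuilt; the effect of a rebuild on the order of the surviving points is not discussed. Our orderings are never rebuilt, so stability holds throughout while $n$ remains the current size.

**Model assumptions.** As in [LL24], a distance can be evaluated in constant time, even if it involves a deleted point. The integer part of the logarithm of a distance also takes constant time; [LL24] uses this operation to locate a level inside a jump.

### 1.1 Key Technical Ideas

Our orderings are leaf orders of trees whose inner nodes are net points, called *sites*. Nets are hard to maintain because there can be arbitrarily many scales, and one new point can be uncovered at many of them. We address this with three ideas.

**The orderings choose the net points.** Two consecutive points at distance $D$ request sites near themselves at the $O(1)$ scales closest to $D$. We keep only the sites that lie near a request. Locality implies that this is enough. At every scale, each point either has a site nearby or lies in a tiny isolated cluster, which needs no site. Thus the sites give the LSO (Lemma 3), and the LSO gives the sites (Lemma 4), with enough slack to absorb one insertion.

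**Sites never move points.** A new site normally starts empty and receives only nodes that arrive later. The exception is a site created for a tiny isolated cluster. In some tree this cluster is already the entire content of one node, so the new site can enclose it where it stands.

**Trees are bracket sequences.** Every change inserts or erases one point or one pair of brackets. Stability is therefore automatic, and a balanced search tree does all the bookkeeping.

The first idea is, to our knowledge, new. The other ingredients have precedents:

- Coloring a net and using one tree per color is a standard device [BFN22, KLMS22], going back to Assouad [Ass83].
- Letting a center receive only later arrivals is the "merging through time" rule of [LL24].
- Skipping the scales of an isolated cluster is the compression used in net trees [HM06, CG06].
- Splitting the scales into classes, and making each pair of siblings adjacent in some ordering, both appear in [CHJ20].
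- Bracket sequences are Euler tours [TV84].

### 1.2 Applications

La and Le derive dynamic fault-tolerant spanners, closest pairs and approximate bichromatic closest pairs from Theorem 1 as a black box. These applications carry over unchanged. Their dynamic tree cover uses the internals of their construction, and we do not reprove it.

## 2 Preliminaries

### 2.1 Basic Notation

Let $B(x,t)$ be the closed ball of radius $t$ around $x$. We assume that every ball in $X$ is covered by $2^\lambda$ balls of half its radius, where $\lambda\ge1$. It follows that a ball of radius $R\ge r$ contains at most $(2R/r)^{O(\lambda)}$ points that are pairwise more than $r$ apart. We call this the *packing bound*.

As usual, $\varepsilon^{-O(\lambda)}$ means $(2/\varepsilon)^{O(\lambda)}$, so we may assume $\varepsilon\le1/4$. Logarithms in running times are taken to be at least $1$.

### 2.2 Nearest Neighbor Search

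A point $p\in Q$ is an *approximate nearest neighbor* of $q$ in $Q$ if $d(q,p)\le 2d(q,Q)$.

**Theorem 2 (Cole and Gottlieb [CG06]).** *A set $Q$ in a metric of doubling dimension $\lambda$ can be stored deterministically in $O(|Q|)$ space so that an insertion, a deletion and an approximate nearest neighbor query each take $2^{O(\lambda)}\log|Q|$ time.*

That structure de-amortizes deletions by rebuilding itself in the background. This does not affect us, since we use only its answers.

## 3 Site Trees: Static Properties

Set $K=(60/\varepsilon)^2$. Choose $m=K^{O(\lambda)}$ larger than the packing bound for $R=10Kr$.

The data structure consists of two copies of one construction. The *scales* of the first copy are the numbers $K^i$, and those of the second are $K^{i+1/2}$, for $i\in\mathbb Z$. We work in one copy unless both are mentioned. The set $S$ always consists of the points currently in the orderings.

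### 3.1 The Invariants

**Nodes.** A *site* has a center in $X$, a scale, and a color in $\{1,\dots,m\}$. The *nodes* are the sites, the points of $S$ (with scale $0$), and a root (with scale $\infty$). We write $r(u)$ for the scale of $u$, and measure distances to a site from its center. A node $u$ *fits* in $B(o,t)$ if
$$d(u,o)+4r(u)\le t .$$
For $z\in X$ and a scale $r$, define
$$Z(z,r)=\{\text{nodes }u:\ r(u)<r\ \text{ and }\ d(u,z)\le r/2+4r(u)\}.$$

**Trees and orderings.** For each color $c$ we keep a rooted tree $T_c$ on all the nodes, in which the points are leaves. For each pair of colors $\alpha,\beta$ we keep an arrangement of $T_c$, that is, a left-to-right order on the children of every node. Reading its points from left to right gives an ordering $\sigma_{c,\alpha,\beta}$ of $S$. The two copies together have $\tau=2m^3$ orderings.

**Requests.** We keep a multiset of *requests* $(x,r)$, each with a location $x\in X$ and a scale $r$. Every request is *served* by one site. A site is *busy* if it serves some request.

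A pair $\{x,y\}$ *asks for* the scale $r$ if
$$r/(2K)<d(x,y)\le100Kr .$$
In each copy it asks for between one and three consecutive scales. The *requests of the pair* are $(x,r)$ and $(y,r)$ for all such $r$, in both copies.

A *link* is a pair of consecutive points in one of the $\tau$ orderings. Between updates, the requests will be exactly those of the links.

Let $A_r$ consist of $S$ and the locations of all requests of scale at most $r$. Between updates, $A_r=S$. A set $A$ is *$r$-guarded* if the following holds for every $y\in A$: whenever some point of $A$ has distance in $(2r/K,\,20Kr]$ from $y$, some request of scale $r$ lies within $2r/K$ of $y$.

We maintain six invariants for every scale $r$.

- [Packing.] Sites of scale $r$ are more than $r$ apart. If they have the same color, they are more than $10Kr$ apart.
- [Serving.] A request $(x,r)$ is served by a site of scale $r$ within $r$ of $x$. Every site of scale $r$ is within $7r$ of a busy site of scale $r$, possibly itself.
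- [Guarding.] $A_r$ is $r$-guarded.
- [Nesting.] In every tree, each child of a site $s$ of scale $r$ has smaller scale and fits in $B(s,4r)$. By the triangle inequality, so does each proper descendant.
- [Padding.] Let $z\in X$. If there are sites of scale $r$ within $2r$ of $z$, then one of them is an ancestor of all of $Z(z,r)$ in the tree of its own color. We call it a *witness* of $(z,r)$.
- [Order.] In every tree $T_c$, the children of a site of scale $r$ can be divided into *regular* and *core* children. The regular children are sites of scale $r/K$. The core children all fit in one ball of radius $14r/K$. For all $\alpha,\beta$, the arrangement $(c,\alpha,\beta)$ lists first the regular children of color $\alpha$ or $\beta$, then the core children, then the other regular children.

If all children of a site fit in one ball of radius $14r/K$, then Order holds there for any arrangement, because we can declare every child core.

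### 3.2 The Analysis

The first two lemmas use only Serving and Guarding. Every non-root node $u$ has an *anchor* within $8r(u)$ of it. If $u$ is a point, the anchor is $u$ itself. If $u$ is a site, the anchor is the location of a request of scale $r(u)$, which exists by Serving. The anchor belongs to $A_r$ for all $r\ge r(u)$.

**Lemma 1.** *For each $y\in A_r$, exactly one of the following holds.*

- (a) *A request of scale $r$ lies within $2r/K$ of $y$. Hence a busy site of scale $r$ lies within $2r$ of $y$.*
- (b) *Every node of scale at most $r$ within $15Kr$ of $y$ has scale less than $r$ and fits in $B(y,14r/K)$.*

*Proof.* Clearly (a) excludes (b). Suppose (a) fails. Let $u$ be a node of scale at most $r$ within $15Kr$ of $y$, and let $y'$ be its anchor. Then $d(y,y')\le20Kr$, so Guarding gives $d(y,y')\le2r/K$. If $r(u)=r$, then $y'$ would carry a request satisfying (a). Hence $r(u)\le r/K$, and
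$$d(u,y)+4r(u)\le 2r/K+12r(u)\le14r/K. \qquad\square$$

**Lemma 2.** *If $Z(z,r)\ne\emptyset$ and a site of scale $r$ lies within $11Kr$ of $z$, then a busy site of scale $r$ lies within $2r$ of $z$.*

*Proof.* Let $y$ be the anchor of a node of $Z(z,r)$. Then $d(y,z)\le r/2+12r/K$, so the given site rules out Lemma 1(b) for $y$. By (a), a request of scale $r$ lies within $r/2+14r/K\le r$ of $z$. Take the site that serves it. $\square$

Next we show that the sites give the LSO.

**Lemma 3.** *If the invariants hold in both copies, the orderings form a $(\tau,\varepsilon)$-LSO of $S$.*

*Proof.* Let $x,y\in S$ be distinct and put $D=d(x,y)$. One of the copies has a scale $r$ with
$$r/(2\sqrt K)<D\le r/2 .$$
Since $D\in(2r/K,20Kr]$, Guarding gives Lemma 1(a) for $x$. So $(x,r)$ has a witness $s$, say of color $c$. Both $x$ and $y$ belong to $Z(x,r)$. Let $u$ and $v$ be the children of $s$ in $T_c$ whose subtrees contain $x$ and $y$.

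The regular children of $s$ have scale $r/K$ and lie within $8r$ of each other. By Packing, their colors are distinct. Let $\{\alpha,\beta\}$ be the set of colors of those among $u,v$ that are regular; if neither is regular, choose $\alpha,\beta$ arbitrarily.

By Order, a point between $x$ and $y$ in $\sigma_{c,\alpha,\beta}$ lies in the subtree of $u$, of $v$, or of a core child. The last case occurs only if $u$ or $v$ is core. By Nesting, the point is within $28r/K$ of $x$ or of $y$. Finally, $28r/K<56D/\sqrt K\le\varepsilon D$. $\square$

Conversely, the LSO tells us where sites are needed.

**Lemma 4.** *Suppose the orderings form a $(\tau,\varepsilon)$-LSO of $S\neq\emptyset$, and the requests of all links are present. Let $r$ be a scale.*

1. *The requests of the links alone make $S$ $r$-guarded.*
2. *Let $q\notin S$, and let $p$ be an approximate nearest neighbor of $q$ in $S$. If the scale-$r$ requests of $\{p,q\}$, if any, are also present, then $S\cup\{q\}$ is $r$-guarded.*

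*Proof.* We first prove a statement stronger than (1).

> ($*$) If $x\in S$ has a point of $S$ at distance in $(r/K,\,60Kr]$, then some link has a request of scale $r$ within $r/K$ of $x$.

Let $y$ be the **nearest** such point to $x$, and put $D=d(x,y)$. Walk from $x$ to $y$ in an ordering that satisfies Locality for this pair. Let $y'$ be the first point farther than $\varepsilon D$ from $x$, and let $x'$ be the point just before it.

By Locality, $d(y,y')\le\varepsilon D$. So the link $\{x',y'\}$ has length between $D/2$ and $3D/2$, and it asks for $r$. Moreover $d(x,x')<D$, so the choice of $y$ forces $d(x,x')\le r/K$. This proves ($*$).

For (2), put $\rho=d(p,q)$ and consider three cases.

- *$\rho>100Kr$.* Then $d(q,S)>50Kr$, so adding $q$ creates no new condition.
- *$\rho\le r/(2K)$.* Take two points of $S\cup\{q\}$ at distance in $(2r/K,20Kr]$, and replace $q$ by $p$ if it is one of them. Now ($*$) applies, and gives a request within $r/K+\rho\le2r/K$ of each original point.
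- *Otherwise,* $(p,r)$ and $(q,r)$ are requests. It remains to consider $y\in S$ with $d(y,q)\le20Kr$. Since $\rho\le2d(y,q)$, we have $d(y,p)\le60Kr$. Either $d(y,p)\le r/K$ and the request $(p,r)$ suffices, or ($*$) applies to $y$. $\square$

## 4 Site Trees: Dynamic Construction

### 4.1 Internal Operations

There are four internal operations. *AddPoint* adds a point to $S$ and calls Attach on it. *RemovePoint* deletes a point from $S$ and from every tree. The other two, MakeRequest and DropRequest, are given below along with the subroutine Attach.

> **Attach$(u)$**
>
> 1. Let $b$ be the smallest scale above $r(u)$ such that some site of scale $b$ lies within $3b$ of $u$. If there is none, put $b=\infty$ and use the root as the parent in every tree.
> 2. Otherwise, in each $T_c$, make $u$ a child of a site of scale $b$ within $3b$ of $u$. Choose the site of color $c$ if there is one; it is unique by Packing.
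> 3. In the arrangement $(c,\alpha,\beta)$, put $u$ first among its siblings if it is a site of color $\alpha$ or $\beta$, and last otherwise.

> **MakeRequest$(x,r)$**
>
> 1. Add the request. If a site of scale $r$ lies within $r$ of $x$, let it serve the request and stop.
> 2. Otherwise create a site $s$ with center $x$ and scale $r$ to serve the request.
>    - (a) If other sites of scale $r$ lie within $10Kr$ of $x$, give $s$ a color that none of them has. Call Attach$(s)$.
>    - (b) Otherwise, determine the parents that Attach picks for $s$. Give $s$ a color $c$ that maximizes the number of descendants of its parent in $T_c$, and attach $s$. Then, in $T_c$ only, let $s$ adopt all its siblings, keeping their order.

> **DropRequest$(x,r)$**
>
> Delete the request. Remove every site of scale $r$ that has no busy site of scale $r$ within $7r$. In every arrangement, the children of a removed site take its place, in order.

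None of these operations changes the relative order of two points. Guarding depends only on $S$ and the requests, and it is the only invariant that the caller must protect.

**Lemma 5.** *Suppose all invariants hold before an internal operation, and Guarding holds after it. Then all invariants hold after it.*

*Proof.* Packing and Serving hold by construction, and a free color exists in step 2(a) by the choice of $m$. Hence Lemmas 1 and 2 are available both before and after the operation. RemovePoint, and a MakeRequest that stops in step 1, clearly preserve the other invariants. We treat the remaining cases in turn.

**Attaching a node.** Let $u$ be attached, with center $x$ and with $b$ as in Attach. After the operation, $x\in A_{r'}$ for every $r'>r(u)$. By the choice of $b$, Lemma 1(b) holds for $x$ at every scale strictly between $r(u)$ and $b$.

Suppose $b<\infty$. Nesting holds because $3b+4r(u)\le4b$. For Order at a parent of $u$, there are two possibilities. If $r(u)=b/K$, then $u$ is a regular child placed at the correct end. Otherwise Lemma 1(b) at scale $b/K$ shows that all children of that parent fit in $B(x,14b/K^2)$, so all can be declared core.

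For Padding at a scale $r'>r(u)$, suppose that $u\in Z(z,r')$ and that $(z,r')$ had a witness $t$, of color $c$. Then
$$d(u,t)\le 2r'+r'/2+4r(u)\le3r',$$
so $b\le r'$. If $b=r'$, then $t$ is the parent of $u$ in $T_c$. If $b<r'$, the parent of $u$ in $T_c$ belongs to $Z(z,r')$ by Nesting, so it is a descendant of $t$. Either way, $t$ remains a witness.

This settles AddPoint. When $u$ is a site of scale $r$, we record two more facts.

- **(F1)** *If $b<\infty$, then $(x,b)$ has a witness, which is the parent of $u$ in the tree of the witness's color.*

  Indeed, Lemma 1(b) fails for $x$ at scale $b$. So (a) holds, and Padding applies.

- **(F2)** *In each tree, every old proper descendant of the parent of $u$ has scale at most $r$ and lies within $7Kr$ of $x$.*

  Such a node has scale less than $b$ and lies within $7b$ of $x$. This proves the claim if $b=Kr$. Otherwise apply Lemma 1(b) to the node at the scales $b/K,\,b/K^2,\dots,Kr$ in turn; each conclusion supplies the next hypothesis. If $b=\infty$, start at any sufficiently large scale.

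For a new site $s$ it remains to check Padding at its own scale $r$, and the effect of the adoption.

**Step 2(a).** Let $z$ be within $2r$ of $s$. If an old site of scale $r$ is within $2r$ of $z$, the old witness still works. Otherwise, since an old site of scale $r$ is within $11Kr$ of $z$, Lemma 2 applied before the operation gives $Z(z,r)=\emptyset$. Then $s$ is a witness.

**Step 2(b).** Let $Y$ be the set of old nodes of scale at most $r$ within $7Kr$ of $x$. By the case assumption, they all have scale less than $r$. We claim that they all fit in $B(x,14r/K)$.

Let $y$ be the anchor of a node $v\in Y$, so $d(x,y)\le8Kr$. No old request of scale $r$ lies within $2r/K$ of $y$, since the site serving it would be within $10Kr$ of $x$. After the operation, $x$ and $y$ both lie in $A_r$, and the only new request is at $x$. Guarding therefore forces $d(x,y)\le2r/K$. Thus $d(v,x)+4r(v)\le14r/K$, as claimed.

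By (F2), in every tree the old proper descendants of the parent of $s$ form a subset of $Y$. In some tree they form all of $Y$. This is clear if $b=\infty$, and otherwise it follows from (F1), because $Y\subseteq Z(x,b)$. By the choice of $c$, the proper descendants of $s$ in $T_c$ after the adoption are exactly $Y$.

Nesting and Order now hold at $s$, with all children core. Order holds at the parent of $s$ in $T_c$, whose only child is $s$. For every $z$ within $2r$ of $x$ we have $Z(z,r)\subseteq Y$, so $s$ is a witness of $(z,r)$. The adoption destroys no ancestor relation, so all other witnesses remain valid.

**DropRequest$(x,r)$.** Ancestor relations among surviving nodes do not change. This gives Nesting, and Padding at all scales other than $r$.

For Padding at scale $r$, suppose a surviving site of scale $r$ lies within $2r$ of $z$. If $Z(z,r)$ is empty, that site is a witness. Otherwise Lemma 2, applied after the operation, gives a busy site of scale $r$ within $2r$ of $z$. It is within $4r$ of the old witness, which therefore survives.

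For Order, let $u$ be a removed child of a site $t$. No harm is done if $u$ has no children. Nor is any done if $u$ is core, since its children fit wherever $u$ fits.

Otherwise $r(t)=Kr$, and $u$ has a child. The anchor $y$ of that child is within $5r$ of $u$. After the operation, Lemma 1(a) fails for $y$ at scale $r$, since it would put a busy site within $7r$ of $u$. So Lemma 1(b) holds. All children of $t$ lie within $9Kr$ of $y$, so they fit in $B(y,14r/K)$ and can be declared core. $\square$

### 4.2 Insertion and Deletion

Each step below is completed in both copies before the next step begins. An insertion into the empty set only calls AddPoint.

> **Insert$(q)$**
>
> 1. Find an approximate nearest neighbor $p$ of $q$ in $S$. Make the requests of $\{p,q\}$: first those at $p$, then those at $q$ in decreasing order of scale.
> 2. Call AddPoint$(q)$.
> 3. Make the requests of the new links.
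> 4. Drop the requests made in step 1 and those of the destroyed links.

> **Delete$(x)$**
>
> 1. Call RemovePoint$(x)$.
> 2. Make the requests of the new links.
> 3. Drop the requests of the destroyed links: first those at $x$ in increasing order of scale, then the rest.

**Lemma 6.** *All invariants hold after every internal operation. Between updates, the requests are exactly those of the links.*

*Proof.* We use induction on the updates. The second statement is immediate from the pseudocode. By Lemma 5, it suffices to check Guarding after each internal operation. Let $S_0$ be the point set before the update; we may assume it is nonempty. By Lemmas 3 and 4(1), the requests of the old links make $S_0$ $r$-guarded for every $r$.

*Insertion.* During steps 1 and 2, $A_r$ is either $S_0$ or $S_0\cup\{q\}$. By the order of step 1, $q$ enters $A_r$ only once the scale-$r$ requests of $\{p,q\}$, if any, have been made. Lemma 4(2), applied to the old orderings, then gives Guarding.

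Step 3 only adds requests at points of $S$, which preserves Guarding. By Lemma 3, the new orderings form an LSO. By Lemma 4(1), the requests of the current links alone now guard $S$. So step 4 is safe.

*Deletion.* Throughout, $A_r$ is either $S_0$ or $S_0\setminus\{x\}$. Steps 1 and 2 are safe because a subset of a guarded set is guarded. After step 2, Lemmas 3 and 4(1) show that $S_0\setminus\{x\}$ is guarded by the requests of the current links. None of these requests is dropped.

It remains to consider a moment of step 3 at which $A_r=S_0$. Then $x$ still has a request of scale at most $r$. By the order of step 3, every location that had a request of scale $r$ still has one. So $S_0$ is still $r$-guarded. $\square$

### 4.3 Running Time

**Proof of Theorem 1.** Lemmas 3 and 6 show that we maintain a $(\tau,\varepsilon)$-LSO with $\tau=2m^3=\varepsilon^{-O(\lambda)}$. It is stable because no internal operation reorders points. It remains to implement the operations.

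**Size.** There are $O(\tau n)$ requests. By Serving and the packing bound, there are $2^{O(\lambda)}$ sites per request. So there are $\varepsilon^{-O(\lambda)}n$ nodes. An update creates or destroys $O(\tau)$ links, and hence performs $O(\tau)$ internal operations.

**Arrangements.** We write each arrangement as a sequence with one symbol for each point and a pair of brackets for each other node. The sequence is stored in a balanced search tree. Each subtree of the search tree records its number of points, its number of opening brackets, and its largest scale. In logarithmic time we can then:

- insert or erase a symbol;
- count the descendants of a node;
- find the nearest point on either side of a position;
- find the first bracket to the right of a position whose scale exceeds a given value.

Attach inserts a point or an empty pair of brackets next to a bracket of the parent. An adopting site has its brackets placed just inside those of its parent. Removing a site erases its two brackets.

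The points of each ordering also form a doubly linked list, which answers GetPredecessor and GetSuccessor in $O(1)$ time. Each link points to the sites serving its requests, and each site counts the requests it serves.

**Finding nearby sites.** We keep one structure from Theorem 2 for $S$. We keep another for the sites of each nonempty scale, in a search tree keyed by scale.

To list the sites of scale $r$ within distance $R\le10Kr$ of $x$, repeatedly find and delete an approximate nearest neighbor of $x$. Stop when no site remains or the answer is farther than $2R$. Then reinsert the deleted sites and keep those within $R$. By Packing, this takes $K^{O(\lambda)}$ calls.

These range queries perform all the distance tests in MakeRequest, and in Attach once $b$ is known. They also implement DropRequest, since only sites within $7r$ of the site that served the dropped request can be removed.

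**Finding $b$.** Suppose the point $q$ is being attached. Then $b$ is the smallest scale that $\{p,q\}$ asks for, or $\infty$ if $S$ was empty. Indeed, $q$ has a request at that scale. At any smaller scale $r'$, all sites lie within $8r'$ of the old points, and these are more than $50Kr'$ from $q$.

Now suppose a site with center $x$ and scale $r$ is being attached. One range query tests whether $b=Kr$. If not, we know a point $w\in S$ with $d(w,x)\le r/2$:

- If $x\in S$, take $w=x$.
- Otherwise $x=q$, and we are in step 1 of Insert. Since $b\ne Kr$, the request $(q,Kr)$ has not been made. So $r$ is the largest scale that $\{p,q\}$ asks for, which gives $d(p,q)\le r/2$. Take $w=p$.

If $b<\infty$, let $t$ be the witness from (F1), and let $c$ be its color. Since $w\in Z(x,b)$, the point $w$ is a descendant of $t$ in $T_c$. By (F2), all proper descendants of $t$ have scale at most $r$. So in the arrangement $(c,1,1)$, the first bracket to the right of $w$ with scale above $r$ belongs to $t$.

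We therefore look up this bracket for each of the $m$ colors, and keep the sites whose distance to $x$ is at most three times their scale. The smallest scale among them is $b$. If none is kept, then $b=\infty$.

Altogether, an update makes $\varepsilon^{-O(\lambda)}$ calls to search trees and to Theorem 2, on sets of size $\varepsilon^{-O(\lambda)}n$. It takes $\varepsilon^{-O(\lambda)}\log n$ time, and the total space is $\varepsilon^{-O(\lambda)}n$. $\square$
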